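\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Critical groups of generalized cycles and circulants]{Critical groups of
de Bruijn and Kautz generalized cycles and an explicit isomorphism with
circulant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the critical groups of de Bruijn and Kautz generalized cycles with
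$r$ layers and an arbitrary shift. One layer and no shift gives the theorem of
Chan, Hollmann and Pasechnik. For every prime power $q=p^r$ we then write down an
isomorphism from the normalized invertible $n\times n$ circulants over $\F_q$,
modulo the $n$-cycle, onto a canonical quotient of such a critical group. For
$q=p$ the target is the critical group of $\DB(n,p)$, and only an abstract
isomorphism was known. The same formula matches the Kautz graphs with unitary
circulants.
\end{abstract}
\maketitle

\section{Introduction}
The \emph{critical group} $K(G)$ of a digraph $G$ is the torsion part of the
cokernel of its Laplacian. For a connected Eulerian digraph it agrees with the
\emph{sandpile group} at any vertex, and its order counts the spanning trees
oriented towards that vertex; see \cite{HLMPPW} for background.

The critical groups of the classical de Bruijn and Kautz graphs were found by
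Levine \cite{Le} in the binary case and by Bidkhori and Kishore \cite{BK} in
general. Chan, Hollmann and Pasechnik \cite{CHP1,CHP2} found them for all
generalized de Bruijn graphs $\DB(n,d)$ and generalized Kautz graphs
$\mathrm{Kautz}(n,d)$. Theorem~\ref{main} below extends their result in two
directions at once. It covers the \emph{generalized cycles} of G\'omez, Padr\'o
and P\'erennes \cite{GPP}, which have any number of layers, and it allows a shift
in the adjacency rule. In particular it covers all consecutive-$d$ digraphs
\cite{DHP} with multiplier $\pm d$.

The layers are what is needed to understand circulant matrices. For a prime $p$,
a comparison of cyclic decompositions in \cite{CHP1,CHP2} shows that
$K(\DB(n,p))$ is isomorphic to the group of invertible $n\times n$ circulants
over $\F_p$, modulo scalars and the $n$-cycle. Fici and Gabory \cite{FG} have
since used this to relate de Bruijn words to necklaces and normal bases. Two
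problems were left open, both recorded by Duzhin and Pasechnik \cite{DP}: to give
an explicit isomorphism, and to find the right statement for prime powers, where
the obvious one fails \cite{CHP2}. Theorem~\ref{circ} solves both, and gives a
counterpart for Kautz graphs in which the circulants are unitary. Our isomorphism
commutes with the multipliers $x\mapsto x^a$ when $n$ is a power of $p$.
Theorem~\ref{nat} shows that for all other multiples $n$ of $p^2$ no isomorphism
does.

We borrow two main ideas. The sand dune group, and the basis changes used inside
it in Subsection~\ref{sec:per}, come from \cite{CHP1,CHP2}. The map $\Gamma$ below
is the integral logarithm of Oliver \cite{Ol} and Taylor \cite{Ta}.
Garc\'{\i}a-Rodr\'{\i}guez, Jaikin-Zapirain and Jezernik \cite[Sect.~2.1]{GJJ}
used it to obtain an exact sequence for the units of the modular group algebra of
a $p$-group. For a cyclic $p$-group, their sequence is the algebraic content of
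Theorem~\ref{circ} in the de Bruijn case with $n$ a power of $p$. The link with
critical groups, the correction terms needed for general $n$, and the unitary
case appear to be new. We prove all that we need about $\Gamma$.

\section{Preliminaries}
We write $\Z_n$ for the integers modulo $n$, $\Z_{(\ell)}$ for the localization
of $\Z$ at a prime $\ell$, and $\widehat\Z_p$ for the $p$-adic integers. The
$\ell$-adic valuation is $\nu_\ell$, and $\pi_\ell(n)=\ell^{\nu_\ell(n)}$. A
\emph{basis} of a finite abelian group is a list of generators of the summands in
a decomposition into cyclic groups. The \emph{Smith group} of a digraph is the
quotient of the free abelian group on its vertices by the rows of the Laplacian,
and the critical group is its torsion subgroup.

\subsection{De Bruijn and Kautz generalized cycles}
Fix integers $n,r\ge1$, $d\ge2$, a sign $\epsilon=\pm1$ and an integer $s$, the
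\emph{shift}. Put $D=\epsilon d^r$. The digraph $G=G_r^\epsilon(n,d,s)$ has the
vertices $(v,j)$ with $v\in\Z_n$ and $0\le j<r$. We call $j$ the \emph{layer} and
read it modulo $r$. For each $0\le i<d$ there are edges
\[
(v,j)\to(dv+i,\,j+1)\quad(j<r-1),\qquad
(v,r-1)\to
\begin{cases}
(s+dv+i,\,0),&\epsilon=1,\\
(s-d(v+1)+i,\,0),&\epsilon=-1.
\end{cases}
\]
All indegrees and outdegrees equal $d$. We have $G_1^+(n,d,0)=\DB(n,d)$ and
$G_1^-(n,d,0)=\mathrm{Kautz}(n,d)$, and $G_r^+(d^r,d,0)$ is the wrapped
butterfly.

Renaming $(v,j)$ as $(v-d^jw,j)$ changes $s$ into $s+(D-1)w$. By the Chinese
Remainder Theorem we may therefore assume throughout that, for every prime
$\ell\mid n$,
\begin{equation}\label{norm}
\pi_\ell(n)\mid s\qquad\text{or}\qquad
\nu_\ell(s)<\min\{\nu_\ell(n),\nu_\ell(D-1)\}.
\end{equation}
Write $n=gm$, where $m$ is the largest divisor of $n$ coprime to $d$. Then
$g\mid s$ by \eqref{norm}.

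Let $R=\Z[x]/(x^n-1)$ and $\cZ=(x-1)R$. Identify the vertex $(v,j)$ with $x^v$ in
the $j$th summand of $R^r$. If $A$ sends each vertex to the sum of its
out-neighbours, the Smith group is $\cC=R^r/(d-A)R^r$. Let $\deg\colon R^r\to\Z$
be the sum of all coefficients, and let $\one_j$ be the sum of the vertices of
layer $j$. Multiplication by $x-1$ is a surjection $\partial\colon R^r\to\cZ^r$
whose kernel is spanned by the $\one_j$. The edge rule gives
$\partial A=\Psi\partial$, where
\[
\Psi(b_0,\dots,b_{r-1})=\bigl(\epsilon x^sb_{r-1}(x^{\epsilon d}),\,
b_0(x^d),\dots,b_{r-2}(x^d)\bigr).
\]
Following \cite{CHP1}, define the \emph{sand dune group}
$\Sigma=\cZ^r/(d-\Psi)\cZ^r$. The map $\chi(b)=\sum_jb_j'(1)\bmod n$ satisfies
$\chi\Psi=d\chi$ on $\cZ^r$, so it induces a surjection
$\chi\colon\Sigma\to\Z_n$. Let $S$ be its kernel, and let $K=K(G)$.

\begin{lem}\label{dune}
The group $\Sigma$ is finite, and $\partial$ induces exact sequences
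\[
0\to\Lambda\to\cC\to\Sigma\to0,\qquad 0\to\Lambda_0\to K\to S\to0.
\]
Here $\Lambda$ has generators $\one_j$ and defining relations
$d\one_j=d\one_{j+1}$, and $\Lambda_0\cong\Z_d^{r-1}$ is generated by the
$\one_j-\one_0$. In particular $K\cong S$ if $r=1$.
\end{lem}
\begin{proof}
The map $\Psi$ does not increase the sum of the absolute values of the
coefficients. So $d-\Psi$ is injective and $\Sigma$ is finite. It also follows
that $(d-A)a\in\ker\partial$ only if $a\in\ker\partial$. As
$A\one_j=d\one_{j+1}$, this gives the first sequence. Hence $\cC$ has rank one,
and $K$ is the kernel of $\deg$ on $\cC$. Since $\chi\partial=\deg\bmod n$ and
$\deg\one_j=n$, we get $\partial K=S$ and $K\cap\Lambda=\Lambda_0$.
\end{proof}

Write $x=ty$, where $t$ and $y$ are the powers of $x$ of orders $m$ and $g$ with
this product. Then $\cZ=W\oplus\cZ_t$, where $W=(y-1)R=(x^m-1)R$ and $\cZ_t$ is
spanned by the $t^v-1$. Since $x^s=t^s$, the map $\Psi$ is nilpotent on $W^r$ and
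invertible on $\cZ_t^r$. Accordingly
\[
\Sigma=\Sigma_0\oplus\Sigma_1,\qquad S=S_0\oplus S_1,
\]
where $|\Sigma_0|=d^{r(n-m)}$ and $|\Sigma_1|$ is coprime to $d$. The subgroup
$S_0$ is the kernel of $\chi\bmod g$ on $\Sigma_0$ and has index $g$. The subgroup
$S_1$ is the kernel of $\chi\bmod m$ on $\Sigma_1$ and has index $m$. We write
$e_v\in\Sigma_1$ for the class of $t^v-1$ in layer $0$, so that
$\chi(e_v)\equiv v\bmod m$.

\subsection{Invertible and unitary circulant matrices}\label{sec:circ}
In this subsection $d=p$ is prime and $s=0$. Put $q=p^r$ and $g=p^k$. Since
$\Psi^kW^r=0$, we have $p^k\Sigma_0=0$.

Let $F=\F_q$ if $\epsilon=1$ and $F=\F_{q^2}$ if $\epsilon=-1$. Circulants over
$F$ form the ring $F[x]/(x^n-1)$, with $x$ the $n$-cycle. Let $\iota$ raise
coefficients to the power $q$ and send $x$ to $x^\epsilon$. Define
\[
C=C^\epsilon(n,q)=\{u\in(F[x]/(x^n-1))^*\mid \iota u=u^\epsilon,\ u(1)=1\}.
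\]
So $C^+(n,q)$ consists of the invertible circulants over $\F_q$ that fix the
all-ones vector; it is called $C'(n,q)$ in \cite{CHP2}. Likewise $C^-(n,q)$
consists of the unitary circulants over $\F_{q^2}$ that fix this vector. Setting
$y=1$ gives a splitting $C=C_0\times C_1$, $u=u_0u_1$, where
$u_0\equiv1\bmod(y-1)$ and $u_1\in F[t]$. Note that $y\in C_0$ and $t\in C_1$.

Let $\cW$ be the unramified extension of $\widehat\Z_p$ with residue field $F$,
and $\sigma$ its Frobenius automorphism. Lifting a normal basis of $F/\F_p$ and
rescaling, we fix a $\widehat\Z_p$-basis $\omega_j=\sigma^j\omega_0$ of $\cW$ with
$\sum_j\omega_j=1$. Put
\[
\cR=\cW[x]/(x^n-1),\qquad \cO=\cW[t]\subseteq\cR,\qquad \cN=(y-1)\cR.
\]
The elements of $\cN$ are topologically nilpotent. Let $\Phi$ act on $\cR$ by
$\sigma$ on coefficients and $x\mapsto x^p$, so that $\Phi a\equiv a^p\bmod p$.
Let $\iota$ act by $\sigma^r$ and $x\mapsto x^\epsilon$. Set
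\[
\cN^\epsilon=\{a\in\cN\mid\iota a=\epsilon a\},\qquad
\cU=\{\hat u\in1+\cN\mid\iota\hat u=\hat u^\epsilon\}.
\]
For $\epsilon=-1$, an element $\sum_j\omega_ja_j$ with
$a_j\in W\otimes\widehat\Z_p$ lies in $\cN^\epsilon$ exactly when
$a_{j+r}(x)=-a_j(x^{-1})$ for all $j$. So for both signs the map
$\sum_j\omega_ja_j\mapsto(a_0,\dots,a_{r-1})$ identifies $\cN^\epsilon$ with
$W^r\otimes\widehat\Z_p$, and $\Phi$ with $\Psi$. Thus
\[
\Sigma_0=\cN^\epsilon/(p-\Phi)\cN^\epsilon .
\]
The series $p^{-1}\log(1+pX)$ and $p^{-1}(\exp(pX)-1)$ have $p$-integral
coefficients, also for $p=2$. Hence $\log\colon1+p\cN\to p\cN$ is an isomorphism,
with inverse $\exp$, and it commutes with $\Phi$ and $\iota$. For $\hat u\in\cU$
we have $\hat u^p/\Phi\hat u\in1+p\cN$, so we get a homomorphism
\[
\Gamma\colon\cU\to\cN^\epsilon,\qquad
\Gamma(\hat u)=\frac1p\log\frac{\hat u^p}{\Phi\hat u}.
\]

\begin{lem}\label{lift}
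We have $|C_0|=q^{n-m}=|\Sigma_0|$. Every $u\in C_0$ has a lift $\hat u\in\cU$,
and the class of $\Gamma(\hat u)$ defines a homomorphism
$\bar\Gamma\colon C_0\to\Sigma_0$.
\end{lem}
\begin{proof}
Let $\mathfrak n=\cN/p\cN$, an $F$-space of dimension $n-m$. For $\epsilon=1$ we
have $C_0=1+\mathfrak n$, so the order and the lifts are clear. Let $\epsilon=-1$
and $\eta=\omega_0+\dots+\omega_{r-1}$, so that $\eta+\iota\eta=1$. Each $u\in C_0$
equals $w/\iota w$ for $w=\eta+(\iota\eta)u\in1+\mathfrak n$. Thus
$w\mapsto w/\iota w$ maps $1+\mathfrak n$ onto $C_0$. Its kernel has $q^{n-m}$
elements because $\iota$ is a semilinear involution of $\mathfrak n$, so
$|C_0|=q^{n-m}$. If $\hat w\in1+\cN$ lifts $w$, then $\hat w/\iota\hat w\in\cU$
lifts $u$.

For either sign, two lifts of $u$ differ by a factor $\exp(pa)$ with
$a\in\cN^\epsilon$, and
\begin{equation}\label{expo}
\Gamma(\exp pa)=(p-\Phi)a.
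\end{equation}
So $\bar\Gamma$ is well defined.
\end{proof}

\section{Main results}
We use the $d$-sequence of \cite{CHP1}: $n_0=n$, $g_i=\gcd(n_i,d)$ and
$n_{i+1}=n_i/g_i$, with $k$ the first index such that $g_k=1$. Thus $n_k=m$. Put
$\mu_i=n_i-2n_{i+1}+n_{i+2}$ and $h=\gcd(m,s)$.

The map $f(v)=Dv+s$ permutes $\Z_m$. Let $o(v)$ be the length of the orbit of $v$,
and put $N(v)=|D^{o(v)}-1|$. Call the parameters \emph{exceptional} if $4\mid h$
and $D\equiv3\bmod4$; then $\pi_2(h)=\pi_2(m)$ by \eqref{norm}. Let $V$ be a set
of representatives of the orbits not containing $0$. We require that $V$ contain
$m/\pi_\ell(m)$ for each prime $\ell\mid h$, and also $m/2$ in the exceptional
case. This is possible: these elements and $0$ have distinct additive orders
modulo $h$, and $f$ preserves that order.

\begin{teor}\label{main}
The critical group $K$ of $G_r^\epsilon(n,d,s)$ and its quotient $S=K/\Lambda_0$
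are given by
\begin{align*}
K&\cong\Z_{dg}^{\,r-1}\oplus
\bigoplus_{i=0}^{k-1}\Bigl[\Z_{d^{i+1}/g_i}\oplus\Z_{d^{i+1}}^{\mu_i-1}\Bigr]^r
\oplus\bigoplus_{v\in V\cup\{0\}}\Z_{N(v)/c(v)},\\
S&\cong
\bigoplus_{i=0}^{k-1}\Bigl[\Z_{d^{i+1}/g_i}\oplus\Z_{d^{i+1}}^{r\mu_i-1}\Bigr]
\oplus\bigoplus_{v\in V\cup\{0\}}\Z_{N(v)/c(v)}.
\end{align*}
Here $c(0)=|D-1|\,m/h$, and $c(m/\pi_\ell(m))=\pi_\ell(h)$ for each prime
$\ell\mid h$, except that in the exceptional case $c(m/\pi_2(m))=\pi_2(h)/2$ and
$c(m/2)=2$. All other $c(v)$ equal $1$.
\end{teor}

For $r=1$ and $s=0$ we have $h=m$ and $N(0)=c(0)$, and we recover the
descriptions of the critical groups in \cite[Theorems 3.1 and 3.2]{CHP1}.

Now let $d=p$, $s=0$ and $q=p^r$, as in Subsection~\ref{sec:circ}. Besides
$\bar\Gamma$, the isomorphism has two ingredients.

The first is present only if $k\ge1$. Put $z=y-1$. Given $u_0\in C_0$, choose
$U\in1+z\cO[[z]]$ reducing to $u_0$ modulo $(p,z^{p^k})$. Let
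$\lambda_v(u_0)\in\Z_{p^k}$ be the coefficient of $\omega_0t^vz^{p^{k-1}-1}$ in
$U'/U$; this is a coordinate of a Witt ghost component. For $v\in V$, let
$E_v\in\Sigma_0$ be the class of $(y-1)(t^v-1)$ in layer $0$.

For the second, fix a primitive $m$th root of unity $\zeta\in\overline\F_p$. Pair
$C_1$ with $\Sigma_1$ by
$\gen{u_1,\sum_{v\in V}a_ve_v}=\prod_{v\in V}u_1(\zeta^v)^{a_v}$. Let $\cB$ be the
basis of $S_1$ listed in Subsection~\ref{sec:per}. For each $e\in\cB$, fix
$\gamma_e\in\overline\F_p^{\,*}$ of the same order as $e$.

\begin{teor}\label{circ}
For all $n$, all prime powers $q=p^r$ and both signs $\epsilon$, the formula
\[
\Theta(u)=\bar\Gamma(u_0)+\sum_{v\in V}\lambda_v(u_0)\,E_v
+\sum_{e\in\cB}\bigl(\log_{\gamma_e}\gen{u_1,e}\bigr)\,e
\]
defines an isomorphism
\[
\Theta\colon\ C^\epsilon(n,q)/\gen x\ \longrightarrow\
S=K\bigl(G_r^\epsilon(n,p,0)\bigr)/\Lambda_0 .
\]
Moreover $C^\epsilon(n,q)\cong\Sigma$. In particular, $\Theta$ maps
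$C^+(n,p)/\gen x$ onto $K(\DB(n,p))$ and $C^-(n,p)/\gen x$ onto
$K(\mathrm{Kautz}(n,p))$.
\end{teor}

If $n=p^k$, both sums are empty. For the classical de Bruijn graph $\DB(p^k,p)$
the isomorphism is then simply
\[
u\ \longmapsto\ \frac1p\log\frac{\hat u(x)^p}{\hat u(x^p)},
\]
where $\hat u$ is any integer lift of $u$ with $\hat u(1)=1$. It can be evaluated
modulo $p^{k+1}$. For example, for $n=4$, $p=2$ and $\hat u=1-x+x^2$ the value is
$-(x+2x^2+x^3)$ modulo $4$, which represents the nonzero element of $S\cong\Z_2$.

The \emph{multipliers} $\psi_a\colon x\mapsto x^a$ with $\gcd(a,n)=1$ act on
$C/\gen x$. They commute with $\Psi$ and satisfy $\chi\psi_a=a\chi$, so they also
act on $S$.

\begin{teor}\label{nat}
If $n$ is a power of $p$, then $\Theta$ commutes with all multipliers. If
$p^2\mid n$ and $n$ is not a power of $p$, then no isomorphism
$C^\epsilon(n,q)/\gen x\to S$ commutes with all multipliers.
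\end{teor}

The first corollary shows that $\DB(n,q)$ cannot replace the layered graph.

\begin{cor}
Let $q=p^r$ with $r\ge2$. Then $K(\DB(n,q))\cong C^+(n,q)/\gen x$ if and only if
$p\nmid n$ or $(n,q)=(2,4)$.
\end{cor}
\begin{proof}
Apply Theorems \ref{main} and \ref{circ}. If $p\nmid n$, the two formulas
coincide. Let $p\mid n$. The $p$-rank of $C^+(n,q)/\gen x$ is
$r(n-n/p)-1\ge n-1$, with equality only for $q=4$. The $p$-rank of $K(\DB(n,q))$
is $n-n/\gcd(n,q)$, decreased by one if $q\mid n$. This is at most $n-1$, with
equality only if $n$ is a proper divisor of $q$. For $(n,q)=(2,4)$ both groups
have order $2$.
\end{proof}

For the second, fix a root of $G=G_r^+(n,p,0)$ and a cyclic order of the edges
leaving each vertex. The graph is Eulerian and its Smith group has rank one, so it
is strongly connected. By \cite[Sect.~3]{HLMPPW}, rotor-routing then gives a free
and transitive action of $K$ on the spanning trees oriented towards the root.

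\begin{cor}
Fix one such tree $T$ and one normal element $\alpha$ of $\F_{q^n}/\F_q$ of
trace~$1$. Send the basis generated by $\sum_ia_i\alpha^{q^i}$ to
$\Theta(\sum_ia_ix^i)\cdot T$. This is a bijection from the normal bases of
trace~$1$ to the $\Lambda_0$-orbits of such trees. For $q=p$ it is a bijection
onto the rooted spanning trees of $\DB(n,p)$.
\end{cor}
\begin{proof}
Letting $x$ act as $\alpha\mapsto\alpha^q$ makes $\F_{q^n}$ a free
$\F_q[x]/(x^n-1)$-module on $\alpha$. So $C^+(n,q)$ acts freely and transitively
on the normal elements of trace $1$, and the bases are the $\gen x$-orbits.
\end{proof}

This bijection takes one normal basis as input and, when $m>1$, uses discrete
logarithms. It is not a method for finding a first normal basis.

The proofs treat $\Sigma_0$ and $\Sigma_1$ separately. For Theorem~\ref{main} we
lift an integral Jordan basis of $\Psi$ to the Smith group, and we find a basis
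of $S_1$ one prime at a time. For Theorem~\ref{circ} we show that the kernel of
$\bar\Gamma$ is too large, by one cyclic factor for each $v\in V$, and that the
terms $\lambda_vE_v$ remove exactly this excess.

\section{The structure of the critical group}
In this section we prove Theorem~\ref{main}.

\subsection{Primes dividing $d$}
Put $P_i=n/n_i=\gcd(g,d^i)$ and $W_i=(x^{n_i}-1)R$, so that $W_0=0$ and $W_k=W$.
Let $R_i$ be the span of the $x^v$ with $P_i\mid v$. The power $\Psi^i$ maps layer
$j$ to layer $j+i$ by a rule $b\mapsto\pm x^{s'}b(x^{\pm d^i})$ with $g\mid s'$.
On each layer it therefore has kernel $W_i$ and image $R_i$. It induces an
isomorphism from $W_{i+1}/W_i$ onto $Y_i=W_1\cap R_i$, which has rank
$n_i-n_{i+1}$. The group $Y_i/Y_{i+1}$ embeds in $R_i/R_{i+1}$, so it is free of
rank $\mu_i$.

For each $i<k$ and in each layer, choose $\mu_i$ elements $\beta\in W_{i+1}$ whose
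images under $\Psi^i$ form a basis of $Y_i/Y_{i+1}$. The elements $\Psi^e\beta$
with $0\le e\le i$ form a basis of $W^r$. Indeed, $\Psi^u$ sends those with
$i-e=u$ to a basis of $Y_u^r$, so they form a basis of $W_{u+1}^r/W_u^r$. Hence
the $\beta$ form a basis of $\Sigma_0$, and $\beta$ has order $d^{i+1}$.

We may include $\beta^*=x(x^{n_{i+1}}-1)$ among the $\beta$. The reason is that
$\Psi^i\beta^*$ has coefficient $\pm1$ at the monomial $x^{s'\pm d^i}$, which lies
outside $R_{i+1}$; so it is primitive in $Y_i/Y_{i+1}$. After subtracting
multiples of $\beta^*$, each of the other $\beta$ equals $(x^{n_{i+1}}-1)a(x)$
with $a(1)=0$.

Lift $\beta=(x^{n_{i+1}}-1)a(x)$ in layer $j$ to
$\tilde\beta=(1+x+\dots+x^{n_{i+1}-1})a(x)$. Then $A^{i+1}\tilde\beta$ lies in
$\ker\partial$ and has degree $d^{i+1}n_{i+1}a(1)$. So in $\cC$ we have
\[
d^{i+1}\tilde\beta=\frac{d^{i+1}a(1)}{P_{i+1}}\,\one_{j+i+1}.
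\]
Together with the relations of $\Lambda$, these relations present the preimage
$\cC_0$ of $\Sigma_0$ in $\cC$. Its index is coprime to $d$. Let $\cD$ have
generators $b_0,\dots,b_k$ and relations
\[
(d^i/P_i)(P_ib_i-b_0)=0\qquad(1\le i\le k).
\]
Group each $\tilde\beta^*$ with the $\one_j$ that occurs in its relation, and let
that $\one_j$ play the role of $b_0$. This gives
\begin{equation}\label{C0}
\cC_0\cong\bigoplus_{i<k}\Z_{d^{i+1}}^{r(\mu_i-1)}\ \oplus\
\cD^r\big/\bigl\langle d(b_0^{(j)}-b_0^{(j+1)})\bigr\rangle ,
\end{equation}
where the superscript numbers the copies of $\cD$.

Change to the generators $b_k$ and $y_i=g_ib_{i+1}-b_i$ for $0\le i<k$. Then
$P_ib_i-b_0=\sum_{e<i}P_ey_e$. Relation $i+1$ minus $d/g_i$ times relation $i$
reads $(d^{i+1}/g_i)y_i=0$, where relation $0$ is trivial. Thus
\[
\cD=\Z b_k\oplus\bigoplus_{i<k}\Z_{d^{i+1}/g_i}\,y_i,\qquad
db_0=dg\,b_k-\sum_{i<k}dP_iy_i .
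\]
Now localize at a prime $\ell\mid d$. Each $P_i=\gcd(g,d^i)$ becomes a unit
multiple of $d^i$ or of $g$. In the first case $dP_iy_i=0$, and in the second
$dP_iy_i$ is a multiple of $dg\,y_i$. So $db_0=dg\,b$, where $b$ differs from
$b_k$ by a torsion element and therefore also generates a free complement to the
torsion. The second summand of \eqref{C0} is then the localization of
$\Z\oplus\Z_{dg}^{r-1}\oplus\bigoplus_i\Z_{d^{i+1}/g_i}^r$. This proves the
formula for $K$ at $\ell$.

To obtain $S$, we set all $\one_j$ equal. For each $i$, keep one of the $r$
elements $\tilde\beta^*$ and subtract it from the others. The quotient of $\cC_0$
becomes $\cD\oplus\bigoplus_i\Z_{d^{i+1}}^{r\mu_i-1}$, which proves the formula
for $S$ at $\ell$.

\subsection{Primes not dividing $d$}\label{sec:per}
At these primes $K$ and $S$ both agree with $S_1$. We use the standard identity
\begin{equation}\label{lte}
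\nu_\ell(E^j-1)=\nu_\ell(E-1)+\nu_\ell(j),
\end{equation}
valid for $E\equiv1\bmod\ell$ if $\ell$ is odd, and for $E\equiv1\bmod4$ if
$\ell=2$. For $\ell=2$ and any odd $E$ it holds with $\ge$.

We have $f^o(v)-v=\frac{D^o-1}{D-1}\bigl((D-1)v+s\bigr)$. By \eqref{norm}, the
number $\gcd(m,(D-1)v+s)$ divides $h$, and every prime factor of $m/h$ divides
$D-1$. With \eqref{lte} this gives
\begin{equation}\label{orb}
o(0)\mid o(v)\ \text{ for all }v,\qquad o(0)\mid m/h .
\end{equation}

\begin{lem}\label{basis}
The group $\Sigma_1$ has a basis consisting of $e_s$, of order $N(0)/|D-1|$, and
the $e_v$ with $v\in V$, of orders $N(v)$.
\end{lem}
\begin{proof}
The layers of $\cZ_t^r$ are the images of layer $0$ under
$1,\Psi,\dots,\Psi^{r-1}$. On layer $0$ we have $\Psi^r=\epsilon f$, where
$f(t^v)=t^{f(v)}$. So $\Sigma_1=\cZ_t/(D-f)\cZ_t$. Since $D\ne1$, this is the
subgroup of $B=\Z[t]/(D-f)\Z[t]$ on which the sum of the coefficients vanishes
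modulo $D-1$. The group $B$ has the basis $t^v$, $v\in V\cup\{0\}$, with orders
$N(v)$. By \eqref{orb} we have $N(0)\mid N(v)$, so we may replace $t^v$ by
$t^v-1$ for $v\in V$. Finally, $(D-1)\cdot1=t^s-1$ in $B$.
\end{proof}

Fix a prime $\ell\nmid d$. We work in the $\ell$-primary component of $\Sigma_1$,
a $\Z_{(\ell)}$-module, and keep the names $e_v$ for the components of the $e_v$.
Put $a=\nu_\ell(m)$, $b=\nu_\ell(h)$ and $w=m/\ell^a$. We need a basis of the
kernel of the map $e_v\mapsto v\bmod\ell^a$. A basis element $e$ may be replaced
by $e-e'$, with no change of order, if $e'$ is a multiple of another basis element
and the order of $e'$ divides that of $e$. If $a=0$ we keep the basis of
Lemma~\ref{basis}. For $a>0$ there are three cases.

\smallskip\noindent\emph{Case $b=0$.}
Here $s$ is a unit, and the order of $e_s$ divides that of each $e_v$. The kernel
has the basis $\ell^ae_s$ and $e_v-(v/s)e_s$ for $v\in V$.

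\smallskip\noindent\emph{Case $0<b<a$.}
Here $\ell^2\mid D-1$ by \eqref{norm}. By \eqref{lte} and \eqref{orb} the order of
$e_s$ divides $\ell^{a-b}$, which is the order of $\chi(e_s)$. So $e_s$ has order
$\ell^{a-b}$ and $\chi$ is injective on $\gen{e_s}$. Next,
$\gcd(m,(D-1)w+s)=h$, so $o(w)=o(0)$, and the order of $e_w$ divides that of each
$e_v$. Replace $e_v$ by $e_v-(v/w)e_w$ for $v\in V\setminus\{w\}$. The kernel of
$\chi$ on $\gen{e_w}\oplus\gen{e_s}$ projects isomorphically onto
$\gen{\ell^be_w}$. Its generator $(s/w)e_w-e_s$ completes the basis.

\smallskip\noindent\emph{Case $b=a$.}
Keep $e_s$ and the $e_v$ with $\ell^a\mid v$, as they lie in the kernel. Let
$v\in V$ have $j=\nu_\ell(v)<a$, and put $E=D^{o(v)}$. Modulo $\ell^a$ the map $f$
is multiplication by $D$. So $E\equiv1\bmod\ell^{a-j}$, and
$E^{\ell^j}\equiv1\bmod\ell^a$. Modulo $m/\ell^a$ we have $w\equiv0$, and
$o(0)\mid o(v)$. It follows that $o(w)\mid o(v)\ell^j$. If $j=0$ or if \eqref{lte}
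applies to $E$, we obtain
\[
\nu_\ell(N(w))\le\nu_\ell(N(v))+j .
\]
Then, for $v\ne w$, we may replace $e_v$ by $e_v-(v/w)e_w$. This argument fails
only if $\ell=2$, the parameters are exceptional, and $j=a-1$. If we are not in
the exceptional case with $\ell=2$, then $\ell^ae_w$ completes the basis.

Otherwise put $w'=m/2$. Then $o(w')=o(0)$, which is odd by \eqref{orb}. So $e_{w'}$
has order $2$, and $\chi$ is injective on $\gen{e_{w'}}$. For $v\ne w'$ with
$j=a-1$, replace $e_v$ by $e_v-e_{w'}$. The kernel of $\chi$ on
$\gen{e_w}\oplus\gen{e_{w'}}$ projects isomorphically onto $\gen{2^{a-1}e_w}$. Its
generator $2^{a-1}e_w+e_{w'}$ completes the basis.

\smallskip
In each case the orders found are the $\ell$-parts of the numbers $N(v)/c(v)$,
$v\in V\cup\{0\}$. These numbers are coprime to $d$, so Theorem~\ref{main} is
proved. We let $\cB$ be the union of these bases over all $\ell$. \qed

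\section{The isomorphism with circulant matrices}
From now on $d=p$, $s=0$ and $D=\epsilon q$. We prove Theorem~\ref{circ} by showing
that the first two terms of $\Theta$ give an isomorphism $C_0/\gen y\to S_0$, and
that the third gives an isomorphism $C_1/\gen t\to S_1$.

\subsection{The $p$-part}
We may assume $k\ge1$. The maps $\Phi$ and $\iota$ commute and permute the basis
$\omega_jt^v$ of $\cO$. The $\iota$-orbits are represented by the elements with
$0\le j<r$. The elements of $\gen{\Phi,\iota}$ that fix $\omega_0$ act as powers
of $\Phi^r\iota$, which sends $\omega_0t^v$ to $\omega_0t^{Dv}$. So the orbits of
$\gen{\Phi,\iota}$ are the orbits $\Omega_v$ of $\omega_0t^v$ for
$v\in V\cup\{0\}$. For $\iota$-invariant $\alpha\in\cO/p^k\cO$, let
$\tau_v(\alpha)$ be the sum of the coefficients of $\alpha$ at the
$\omega_jt^w\in\Omega_v$ with $0\le j<r$. Since $\Phi$ permutes the $\iota$-orbits
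in $\Omega_v$, we have $\tau_v(\Phi\alpha)=\tau_v(\alpha)$.

Define $\delta\colon\cR\to\cO/p^k\cO$ by $\delta(\sum_ia_iy^i)=\sum_iia_i$, where
$a_i\in\cO$. Then $\delta\Phi=p\Phi\delta$ and $\delta\iota=\epsilon\iota\delta$,
and $\delta$ turns products in $1+\cN$ into sums. So $\delta$ takes
$\iota$-invariant values on both $\cN^\epsilon$ and $\cU$. The maps
$\chi_v=\tau_v\delta$ vanish on $(p-\Phi)\cN^\epsilon$, and so give homomorphisms
$\Sigma_0\to\Z_{p^k}$. From the definitions,
\begin{equation}\label{chis}
\sum_{v\in V\cup\{0\}}\chi_v=\chi\bmod p^k,\qquad
\chi_w(E_v)=\begin{cases}1,&w=v,\\-1,&w=0,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{image}
We have $\chi_v\bar\Gamma=0$ for all $v\in V\cup\{0\}$.
\end{lem}
\begin{proof}
Map $\cO[[z]]$ onto $\cR$ by $z\mapsto y-1$, and lift $\Phi$ by
$\Phi z=(1+z)^p-1$. Lift $\hat u\in\cU$ to $U=1+\alpha z+\cdots$. Then
$U^p/\Phi U\in1+pz\cO[[z]]$, and
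\[
p^{-1}\log(U^p/\Phi U)\equiv(\alpha-\Phi\alpha)z\pmod{z^2}.
\]
The left side maps to $\Gamma(\hat u)$, and $\delta$ reads off the coefficient of
$z$ modulo $p^k$. So $\delta\Gamma(\hat u)=(1-\Phi)\delta\hat u$, which is killed
by $\tau_v$.
\end{proof}

Since $p\nmid m$, the ring $\cO$ is a product of unramified extensions
$\cO_i=\theta_i\cO$ of $\widehat\Z_p$. The automorphism $\Phi$ of $\cO$ fixes the
idempotents $\theta_i$, because it is the $p$th power map modulo $p$.

\begin{lem}\label{kernel}
If $\hat u\in\cU$ and $\Gamma(\hat u)=0$, then $\hat u=\sum_i\theta_iy^{b_i}$ for
some integers $b_i$.
\end{lem}
\begin{proof}
We have $\Phi\hat u=\hat u^p$, hence $\Phi^j\hat u=\hat u^{p^j}$ for all $j$. As
$\Phi^k\cN=0$, this gives $\hat u^{p^k}=1$. Regard the $i$th component of $\hat u$
as a polynomial $a(y)$ over $\cO_i$, and let $\xi$ be a primitive $p^k$th root of
unity in an extension of the fraction field of $\cO_i$. Then $a(\xi)=\xi^{b_i}$
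for some $b_i$. After dividing by $y^{b_i}$ we may assume $a(\xi)=1$.

Let $a_j$ be obtained from $a$ by applying $\Phi^j$ to the coefficients. Then
$a_j(\xi^{p^j})=a(\xi)^{p^j}=1$. The cyclotomic polynomial of order $p^{k-j}$ is
irreducible over the unramified ring $\cO_i$, so it divides $a_j-1$. It has
integer coefficients, so it also divides $a-1$. This holds for $0\le j\le k$, and
therefore $y^{p^k}-1$ divides $a-1$.
\end{proof}

\begin{lem}\label{ghost}
Each $\lambda_v$ is a well-defined homomorphism $C_0\to\Z_{p^k}$. If $u\in C_0$ is
the reduction of $\sum_i\theta_iy^{b_i}$, then $\pm\lambda_v(u)$ is the
coefficient of $\omega_0t^v$ in $\sum_ib_i\theta_i$.
\end{lem}
\begin{proof}
Two choices of $U$ differ by a factor $U_1U_2$ with $U_1\in1+pz\cO[[z]]$ and
$U_2\in1+z^{p^k}\cO[[z]]$. Since $\log U_1\in p\cO[[z]]$, the coefficient of
$z^{p^{k-1}-1}$ in its derivative $U_1'/U_1$ is divisible by $p^k$. The same
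coefficient of $U_2'/U_2$ is zero. The logarithmic derivative turns products into
sums, which proves the first claim. For the second, take
$U=\sum_i\theta_i(1+z)^{b_i}$, so that $U'/U=(1+z)^{-1}\sum_ib_i\theta_i$.
\end{proof}

Put $\Theta_0=\bar\Gamma+\sum_{v\in V}\lambda_vE_v$. By \eqref{chis} and
Lemma~\ref{image}, it maps $C_0$ into $S_0$. It kills $y$, because $\Gamma(y)=0$
and, by Lemma~\ref{ghost}, $\lambda_v(y)=0$ for $v\in V$.

Conversely, let $\Theta_0(u)=0$. Applying $\chi_v$ gives $\lambda_v(u)=0$ for all
$v\in V$. Hence $\bar\Gamma(u)=0$. By \eqref{expo} we can choose the lift $\hat u$
with $\Gamma(\hat u)=0$, and then $\hat u=\sum_i\theta_iy^{b_i}$ by
Lemma~\ref{kernel}. The element $b=\delta\hat u=\sum_ib_i\theta_i$ of $\cO/p^k\cO$
is fixed by $\Phi$ and $\iota$. So its coefficients are constant on each
$\Omega_v$. By Lemma~\ref{ghost} they vanish on $\Omega_v$ for $v\in V$. Thus $b$
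is an integer multiple of $\sum_j\omega_j=1$. All $b_i$ therefore agree modulo
$p^k$, and $u\in\gen y$.

By Lemma~\ref{lift} we have $|C_0/\gen y|=q^{n-m}/p^k=|S_0|$. So $\Theta_0$
induces an isomorphism $C_0/\gen y\to S_0$.

Let $E_0$ be the class of $y-1$ in layer $0$. Then $\chi(E_0)=1\bmod p^k$ and
$\lambda_0(y)=\pm1$. If $\Theta_0+\lambda_0E_0$ kills $u$, applying $\chi$ gives
$\lambda_0(u)=0$. Then $u\in\gen y$, and so $u=1$. Hence $C_0\cong\Sigma_0$.

\subsection{The part coprime to $p$}
For $u\in F[t]$ put $\phi(v)=u(\zeta^v)$. By interpolation, the functions
$\phi\colon\Z_m\to\overline\F_p$ that arise are exactly those with
$\phi(|F|v)=\phi(v)^{|F|}$. We have $(\iota u)(\zeta^{Dv})=\phi(v)^q$. So
$u\in C_1$ if and only if $\phi$ has no zeros, $\phi(0)=1$, and
$\phi(Dv)=\phi(v)^D$ for all $v$. The last condition implies the condition
involving $|F|$, because $|F|$ is $D$ or $D^2$. Such a function is freely
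determined by the values $\phi(v)$, $v\in V$, subject to $\phi(v)^{N(v)}=1$.

By Lemma~\ref{basis}, where now $e_s=0$, our pairing therefore identifies $C_1$
with $\operatorname{Hom}(\Sigma_1,\overline\F_p^{\,*})$. In particular
$C_1\cong\Sigma_1$. The element $t$ corresponds to the character $\zeta^{\chi}$,
whose kernel is $S_1$. So restriction gives
$C_1/\gen t\cong\operatorname{Hom}(S_1,\overline\F_p^{\,*})$. As $\cB$ is a basis of
$S_1$, the map $\varphi\mapsto\sum_{e\in\cB}(\log_{\gamma_e}\varphi(e))\,e$ is an
isomorphism from this group onto $S_1$. Since $\gen x=\gen y\times\gen t$,
Theorem~\ref{circ} follows. \qed

\subsection{Multipliers}
We prove Theorem~\ref{nat}. If $m=1$, then $\Theta=\bar\Gamma$. It commutes with
$\psi_a$ because $\Phi$, $\iota$ and the logarithm do.

Let $k\ge2$ and $m>1$. The idempotent $\theta=m^{-1}\sum_vt^v$ of $F[t]$ is
neither $0$ nor $1$. So $u=\theta y+(1-\theta)\in C_0$ has order $p^k$ modulo
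$\gen x$. For $a\equiv1\bmod pm$ we have $\psi_au=u^a$. An isomorphism commuting
with the multipliers would thus give $b\in\Sigma_0$ of order $p^k$ with
$\psi_ab\equiv b\bmod p\Sigma_0$ for all these $a$.

The $\F_p$-space $\Sigma_0/p\Sigma_0=W^r/(pW^r+\Psi W^r)$ has as a basis the
elements $t^v(y^i-1)$ with $p\nmid i$, in all layers. The above $\psi_a$ permute
this basis. Each orbit consists of $p^{k-1}$ elements that share the layer, $v$
and $i\bmod p$. Modulo $p\Sigma_0$, then, $b$ is a combination of orbit sums.

On $\Sigma_0$, multiplication by $p^{k-1}$ equals $\Psi^{k-1}$, which is constant
on each orbit. So $p^{k-1}$ times an orbit sum is $p^{2k-2}$ times one of its
terms. This is zero since $2k-2\ge k$. Also $p^{k-1}\cdot p\Sigma_0=0$. Hence
$p^{k-1}b=0$, a contradiction. \qed

\end{document}
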